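\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\SplExt}{SplExt}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FunR}{\Fun^{\mathrm{R}}}
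\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\LACC}{{\rm (LACC)}}
\newcommand{\ACC}{{\rm (ACC)}}

\begin{document}

\title[Axioms for homotopy Lie algebras]{Algebraic exponentiation and axioms for homotopy Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of algebraic exponents singles out Lie algebras amongst varieties of non-associative algebras. We show that in homotopy theory no ambient class of algebras is needed. Consider a pointed presentable $\infty$-category in which finite limits commute with sifted colimits. We prove that it is locally algebraically cartesian closed if and only if it is action representable. If it is rational, then it is the category of algebras over an operad. If it is rational or $v_n$-periodic, then it is locally algebraically cartesian closed precisely when it is the category of Lie algebras in a stable symmetric monoidal $\infty$-category, possibly without unit.
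\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a pointed category, or $\infty$-category, with finite limits. A \emph{point} over an object $B$ is a morphism $E\to B$ equipped with a section. Points over $B$ form a category $\Pt_B(\X)$, and pulling back along $q\colon A\to B$ gives a functor $q^*\colon \Pt_B(\X)\to\Pt_A(\X)$. For $A=0$ this is the kernel functor $\Ker_B\colon\Pt_B(\X)\to\X$. One calls $\X$ \emph{locally algebraically cartesian closed}, or \LACC, when every $q^*$ has a right adjoint. It is \emph{algebraically cartesian closed}, or \ACC, when this holds for the morphisms $q\colon A\to 0$ \cite{BG,Gray}. The fibre of $\Ker_B$ over an object $K$ is denoted by $\SplExt(B,K)$, and $\X$ is \emph{action representable} when all the functors $\SplExt(-,K)$ are representable \cite{BJK1,BJK2}.

Groups and Lie algebras have these properties. Garc\'ia-Mart\'inez and Gray \cite{GMG} proved that Lie algebras in any additive, cocomplete, closed symmetric monoidal category form a \LACC{} category. In the opposite direction, over an infinite field of characteristic different from two, a non-abelian variety of non-associative algebras which is \LACC{} or action representable must be the variety of Lie algebras \cite{GMV,GTVV}.

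These results raise two questions. The first is how \LACC{} and action representability are related in general \cite{GMG,GTVV,DMV}. The second comes from the fact that the characterizations are relative: they start from vector spaces with a bilinear operation, and determine its identities. The recent characterization of the spectral Lie operad by Blans and Heuts \cite{BH} is also relative, since it takes place amongst reduced operads in spectra. Can one instead recognize a category of Lie algebras from axioms on the category alone, as Giraud's theorem does for categories of sheaves?

In this paper we answer both questions for homotopy theories. We call an $\infty$-category \emph{infinitesimal} if it is pointed and presentable, and finite limits commute with sifted colimits in it. The examples include algebras over any operad without constants in unbounded chain complexes or in spectra, formal moduli problems over any field, and the pointed $\infty$-connective objects of any $\infty$-topos. We call it \emph{rational} if the power maps of all loop objects $\Omega B$ are invertible. We prove the following.
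\begin{enumerate}
\item For an infinitesimal $\infty$-category, \ACC, \LACC{} and action representability are equivalent (Theorem~\ref{thm:actions}).
\item The rational infinitesimal $\infty$-categories are exactly the categories of algebras over operads on rational stable presentable $\infty$-categories (Theorem~\ref{thm:operads}).
\item The rational infinitesimal $\infty$-categories which are \LACC{} are exactly the categories of Lie algebras in rational tensor categories, possibly without unit (Theorem~\ref{thm:main}). The analogous statement holds at every chromatic height (Theorem~\ref{thm:periodic}).
\end{enumerate}
No forgetful functor, operations or tensor product are assumed in (2) and (3). They are all reconstructed. Note that a non-trivial ordinary category is never infinitesimal, so we do not address the first question for ordinary semi-abelian categories. Nor do we classify the \LACC{} infinitesimal categories which are neither rational nor periodic.

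Our approach rests on the fact that an infinitesimal category $\X$ is equivalent, by taking loops, to its own category of group objects. The arguments known for groups in a cartesian closed category \cite{BJK1,Gray} then give one half of (1), and a desuspension argument gives the other. Taking loops twice identifies $\X$ with the category of limit-preserving presheaves of simply connected pointed spaces on $\X$. In the rational case, Quillen's theorem \cite{Quillen} turns these into presheaves of Lie algebras, and this provides the missing forgetful functor. An eigenvalue argument shows that the resulting monad is an operad. Finally, \ACC{} allows the pointwise tensor product of presheaves to descend, by Day's reflection theorem \cite{Day}.

Several ingredients have antecedents. For algebras over an operad in characteristic zero, the equivalence with group objects and the linearity of loop objects are in \cite[Chapter~6]{GR}. Blans and Heuts \cite{BH} prove that weakly contractible colimits of Lie algebras in spectra are universal, which gives \LACC{} in that case. The stable case of (2) with a compact generator is due to Schwede and Shipley \cite{SS}, and Heuts \cite{HeutsG} describes the Goodwillie approximations of an $\infty$-category by means of operads and Tate diagonals. Our eigenvalue decomposition is a form of the Hodge decomposition of Hochschild homology, as treated in \cite{Pirashvili}. The category $\Sh(\Spc)$ of Section~\ref{actions} is a version of the category of families studied by Joyal and Hoyois \cite{Hoyois}.

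Section~\ref{infinitesimal} contains the basic properties of infinitesimal categories. Statements (1), (2) and (3) are proved in Sections~\ref{actions}, \ref{operads} and~\ref{lie}, respectively, and Section~\ref{examples} is devoted to examples.

\section{Infinitesimal categories}\label{infinitesimal}

From now on \emph{category} means $\infty$-category, and our references are \cite{HTT,HA}. We write $\Spc$ for spaces, $\Sp$ for spectra, $\Mod_\Q$ for the derived category of $\Q$ with homological grading, and $\Vect$ for the ordinary category of finite-dimensional rational vector spaces. Coproducts in a pointed category are denoted by $\vee$, and geometric realizations by $|-|$. A colimit is \emph{weakly contractible} if its indexing category is, and a functor on a pointed category is \emph{reduced} if it sends $0$ to a terminal object. We write $\FunR(\X^\op,\Y)$ for the category of limit-preserving functors. Recall that $\X\simeq\FunR(\X^\op,\Spc)$ when $\X$ is presentable.

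Stable presentable categories are infinitesimal. So is any pointed presentable category with a conservative functor to an infinitesimal category which preserves finite limits and sifted colimits. In particular, if $\X$ is infinitesimal, then so are $\X^n$, the category $\Fun^\times(\Vect^\op,\X)$ of functors preserving finite products, and the category $\Mon(\X)$ of monoids for the cartesian product. We regard a monoid as a simplicial object $M_\bullet$ with $M_n\simeq M_1^n$.

In the rest of this section and in the next one, $\X$ is an infinitesimal category.

\begin{proposition}\label{prop:deloop}
The functor $\Omega\colon\X\to\Mon(\X)$ is an equivalence, with inverse $M_\bullet\mapsto|M_\bullet|$. In particular, every monoid in $\X$ is a group, and $\Omega\colon\X\to\X$ is conservative.
\end{proposition}
\begin{proof}
The monoid $\Omega B$ is the \v{C}ech nerve of $0\to B$. It is the fibre of the diagonal from the constant simplicial object $B$ to the \v{C}ech nerve $B^{\bullet+1}$ of $B\to0$. Since $\Map(M_\bullet,B^{\bullet+1})\simeq\Map(M_0,B)$ is contractible for a monoid $M_\bullet$, realization is left adjoint to $\Omega$. The morphism $B\to 0$ has a section, so $|B^{\bullet+1}|\simeq0$. As realization preserves fibres, the counit is an equivalence.

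It remains to see that the left adjoint is conservative. The d\'ecalage $M_{\bullet+1}$ has realization $M_0=0$, and the fibre of the projection $M_{\bullet+1}\to M_\bullet$ is constant with value $M_1$. Hence $M_1\simeq\Omega|M_\bullet|$, naturally in $M_\bullet$.
\end{proof}

\begin{proposition}\label{prop:stable}
If $\X$ is semi-additive, then it is stable.
\end{proposition}
\begin{proof}
In this case the forgetful functor $\Mon(\X)\to\X$ is an equivalence, and hence so is $\Omega\colon\X\to\X$. Now apply \cite[Corollary~1.4.2.27]{HA}.
\end{proof}

For a monoid $M$, let $\Act(M,\X)$ be the category of objects of $\X$ with a left action of $M$.

\begin{proposition}\label{prop:slice}
The fibre functor $\X_{/B}\to\X$ lifts to an equivalence $\X_{/B}\simeq\Act(\Omega B,\X)$. It is natural in $B$, with change of base corresponding to restriction of actions. In particular, the fibre functor and $\Ker_B$ are conservative.
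\end{proposition}
\begin{proof}
Let $B_\bullet$ be the \v{C}ech nerve of $0\to B$. Pullback gives a functor from $\X_{/B}$ to the category of cartesian transformations $E_\bullet\to B_\bullet$, and realization is its left adjoint. The counit $|E\times_BB_\bullet|\to E$ is invertible because realization preserves pullbacks and $|B_\bullet|\simeq B$. For a cartesian transformation we have $E_{\bullet+1}\simeq B_{\bullet+1}\times_{B_\bullet}E_\bullet$, and realizing gives $E_0\simeq 0\times_B|E_\bullet|$. Since $E_n\simeq B_n\times E_0$, the left adjoint is conservative. So the adjunction is an equivalence.

As $B_\bullet$ is a group object, the cartesian transformations into it are exactly its left action objects, in the sense of \cite[\S4.2.2]{HA}. Restriction of actions is given by pullback, which proves naturality.
\end{proof}

Suspension need not be conservative on $\X$. The next proposition is a substitute for that property.

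\begin{proposition}\label{prop:desuspend}
Let $\Y$ be a pointed presentable category and let $\varphi\colon H\to H'$ be a natural transformation between reduced functors $\X\to\Y$ which preserve geometric realizations. If $\Map(\varphi_B,\Omega Y)$ is an equivalence for all $B$ in $\X$ and $Y$ in $\Y$, then $\varphi$ is an equivalence.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:deloop} we can write $B\simeq|B_\bullet|$ with $B_0=0$. Then $\Map(HB,Y)$ is the limit of the cosimplicial pointed space $\Map(HB_\bullet,Y)$, whose zeroth term is contractible. Every coordinate of a point of this limit is an image of the zeroth coordinate, and so lies in the component of the base point. The limit is therefore unchanged if each term is replaced by that component. The same holds for $H'$. By hypothesis, $\varphi$ induces an equivalence on the loop spaces of these components, hence on the components themselves. Thus $\Map(\varphi_B,Y)$ is an equivalence for every $Y$.
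\end{proof}

\section{Actions}\label{actions}

For objects $A$, $B$ and $C$ of $\X$, consider the comparison morphism
\[
\varphi_{A,B,C}\colon (A\times B)\sqcup_A(A\times C)\longrightarrow A\times(B\vee C).
\]
Its domain and codomain are reduced functors $\X^3\to\X$ which preserve sifted colimits.

\begin{proposition}\label{prop:acc}
The following are equivalent:
\begin{enumerate}
\item $\X$ is \ACC;
\item each functor $A\times-\colon\X\to\X$ preserves weakly contractible colimits;
\item each $\varphi_{A,B,C}$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
By the adjoint functor theorem, (1) says that $A\times-\colon\X\to\Pt_A(\X)$ preserves colimits. The forgetful functor $\Pt_A(\X)\to\X$ creates weakly contractible colimits, so (1) implies (2). Clearly (2) implies (3). The functor in (1) always preserves the initial object and sifted colimits, and (3) says that it preserves binary coproducts. So (3) implies (1).
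\end{proof}

Fix an uncountable regular cardinal $\kappa$ such that $\X$ is $\kappa$-compactly generated and its full subcategory $\X_\kappa$ of $\kappa$-compact objects is closed under finite products. For a presentable category $\Y$, let
\[
\Sh(\Y)\subseteq\Fun(\X_\kappa^\op,\Y)
\]
consist of the presheaves which send $\kappa$-small weakly contractible colimits to limits. This is an accessible localization, and we denote the reflection by $L$. Any diagram can be made weakly contractible, without changing its colimit, by adding an initial vertex with value $0$. So the reduced objects of $\Sh(\Y)$ are the presheaves which send all $\kappa$-small colimits to limits, and they form the category $\FunR(\X^\op,\Y)$. In particular, $\X$ is the category of reduced objects of $\Sh(\Spc)$.

Evaluation at $0$ is left adjoint to the constant presheaf functor, and constant presheaves belong to $\Sh(\Y)$. Therefore $(LP)(0)\simeq P(0)$ for every presheaf $P$, and evaluation at $0$ preserves colimits on $\Sh(\Y)$.

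\begin{proposition}\label{prop:day}
Suppose that $\X$ is \ACC{} and that $\Y$ is presentably symmetric monoidal. Then $\Sh(\Y)$ is presentably symmetric monoidal in such a way that $L$, on presheaves with the pointwise tensor product, and evaluation at $0$ are symmetric monoidal. In particular, $\Sh(\Spc)$ is cartesian closed, and its reflection preserves finite products.
\end{proposition}
\begin{proof}
Presheaves are generated under colimits by the objects $h_A\otimes y$, where $h_A=\Map(-,A)$ for $A$ in $\X_\kappa$, and $y$ is in $\Y$. Since $h_A\times h_B\simeq h_{A\times B}$, the internal hom from $h_A\otimes y$ to $P$ is the presheaf $B\mapsto P(A\times B)^y$. By Proposition~\ref{prop:acc}, it lies in $\Sh(\Y)$ whenever $P$ does. Hence the morphisms inverted by $L$ are closed under tensoring with the generators, and so with all presheaves. The claim follows from \cite[Proposition~2.2.1.9]{HA} and the remarks above.
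\end{proof}

Since $\Ker_B$ is conservative, its fibres $\SplExt(B,K)$ are $\infty$-groupoids.

\begin{theorem}\label{thm:actions}
For an infinitesimal category $\X$ the following are equivalent:
\begin{enumerate}
\item $\X$ is \ACC;
\item $\X$ is \LACC;
\item $\X$ is action representable.
\end{enumerate}
\end{theorem}
\begin{proof}
By definition (2) implies (1).

\emph{(1) implies (2).} The monad $\Omega B\times-$ preserves weakly contractible colimits. By Proposition~\ref{prop:slice}, so does the fibre functor $\X_{/B}\to\X$. Hence $\Ker_B$ preserves weakly contractible colimits and the zero object, and therefore all colimits. For $q\colon A\to B$ we have $\Ker_Aq^*\simeq\Ker_B$, and $\Ker_A$ is conservative. So $q^*$ preserves colimits and has a right adjoint.

\emph{(1) implies (3).} Put $\E=\Sh(\Spc)$, and let $k$ be the object $0\to K$ of the arrow category $\Fun(\Delta^1,\E)$. By Proposition~\ref{prop:slice}, $\SplExt(B,K)$ is naturally the space of actions of $\Omega B$ on $k$. The action of $\E$ on its arrow category by products preserves colimits, by Proposition~\ref{prop:day}. So $k$ has an endomorphism monoid $\End(k)$ in $\E$, and by \cite[\S4.7.1]{HA}
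\[
\SplExt(B,K)\simeq\Map_{\Mon(\E)}(\Omega B,\End(k)).
\]
Let $M$ be the fibre of the monoid morphism from $\End(k)$ to the constant presheaf on $\End(k)(0)$. It is reduced, so it is a monoid in $\X$. The space of morphisms from a reduced monoid to a constant one is contractible, so we may replace $\End(k)$ by $M$ in the formula. By Proposition~\ref{prop:deloop}, the object $[K]=|M_\bullet|$ represents $\SplExt(-,K)$.

\emph{(3) implies (1).} Let $A$ and $Y$ be objects of $\X$, and put $G=\Omega Y$ and $K=A\times G$. The loop space of $\SplExt(B,K)$ at the trivial extension $B\times K$ is the space of its endomorphisms as a point lying over $\id_K$. This is the fibre $N(B)$ of the restriction map
\begin{equation}\label{eq:centre}
\Map(B\times K,K)\longrightarrow\Map(B,K)\times\Map(K,K)
\end{equation}
over $(0,\id_K)$. By hypothesis, $N$ sends colimits to limits.

Decomposing the target $K$ as $A\times G$ gives $N\simeq N_A\times N_G$, where $N_G(B)$ is the fibre of
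\[
r\colon\Map(B\times K,G)\longrightarrow\Map(B,G)\times\Map(K,G)
\]
over $(0,\pi_G)$. Both factors are naturally pointed, by the projection $B\times K\to K$. So $N_G$ is a retract of $N$, and it also sends colimits to limits. Now $r$ is a morphism of group objects. As a map of spaces it has a natural section $s$, which pulls back along the two projections and multiplies. Hence $(x,h)\mapsto x\cdot s(h)$ is an equivalence
\[
N_G(B)\times\Map(B,G)\times\Map(K,G)\simeq\Map(B\times K,G),
\]
natural in $B$. Thus $\Map(-\times K,G)$ sends weakly contractible colimits to limits, and so does its retract $\Map(-\times A,G)$.

In particular, $\Map(\varphi_{A,B,C},\Omega Y)$ is an equivalence for all $A$, $B$, $C$ and $Y$. Applying Proposition~\ref{prop:desuspend} to the infinitesimal category $\X^3$, we see that $\varphi$ is an equivalence.
\end{proof}

\section{Rational categories and operads}\label{operads}

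An object $B$ of an infinitesimal category is \emph{rational} if the $m$-th power map of $\Omega B$ is an equivalence for every $m\geq1$. The category is rational if all its objects are. Since $\Omega$ is conservative, $B$ is rational if and only if $\pi_i(\Map(A,B),0)$ is a rational vector space for all $A$ and all $i\geq2$. For a stable category, rational means $\Q$-linear.

Let $\Lie_\Q$ be the category of Lie algebras in $\Mod_\Q$, that is, of differential graded Lie algebras up to quasi-isomorphism. Let $\Lie_\Q^{\geq1}$ and $\Mod_\Q^{\geq1}$ be the full subcategories of objects with homology in positive degrees. Both inclusions have a right adjoint $\tau_{\geq1}$, and these right adjoints commute with the forgetful functors. Recall Quillen's theorem \cite{Quillen}: the category of pointed simply connected rational spaces is equivalent to $\Lie_\Q^{\geq1}$, and the rational $2$-sphere corresponds to the free Lie algebra on $\Q[1]$.

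For a rational infinitesimal category $\X$, put $\D=\FunR(\X^\op,\Mod_\Q)$. This is the stabilization $\FunR(\X^\op,\Sp)$ of $\X$. Indeed, every homotopy group of a value of an object of the latter is of the form $\pi_2\Map(A,B)$, and hence is rational.

\begin{proposition}\label{prop:quillen}
Let $\X$ be a rational infinitesimal category.
\begin{enumerate}
\item There is an equivalence $\X\simeq\FunR(\X^\op,\Lie_\Q^{\geq1})$.
\item The functor $\tau_{\geq1}\colon\D\to\FunR(\X^\op,\Mod_\Q^{\geq1})$ is an equivalence.
\item The resulting functor $U\colon\X\to\D$, which forgets the Lie structure, is conservative and preserves limits and sifted colimits.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Double loops identify the category $\Spc_*^{\geq2}$ of pointed simply connected spaces with $\Grp(\Grp(\Spc))$. Therefore
\[
\FunR(\X^\op,\Spc_*^{\geq2})\simeq\Grp(\Grp(\X)).
\]
Consider the functor from $\X$ to the left-hand side which sends $B$ to the simply connected cover of $\Map(-,B)$. It corresponds to $\Omega^2\colon\X\to\Grp(\Grp(\X))$, which is an equivalence by Proposition~\ref{prop:deloop} applied to $\X$ and to $\Mon(\X)$. In particular, every object of the left-hand side takes values in rational spaces. These form a reflective subcategory of $\Spc_*^{\geq2}$, so Quillen's theorem gives (1).

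(2) Put $\D'=\FunR(\X^\op,\Mod_\Q^{\geq1})$. Since $\Mod_\Q^{\geq1}\simeq\Mod_\Q^{\geq0}\simeq\Fun^\times(\Vect^\op,\Spc)$, we have $\D'\simeq\Fun^\times(\Vect^\op,\X)$. So $\D'$ is infinitesimal and additive, and it is stable by Proposition~\ref{prop:stable}. The category $\Mod_\Q$ is the limit of the tower of loop functors of $\Mod_\Q^{\geq1}$. Hence $\D$ is the limit of the tower of loop functors of $\D'$, and these are equivalences.

(3) Evaluation at $\Q$ is a conservative functor $\D'\simeq\Fun^\times(\Vect^\op,\X)\to\X$ which preserves limits and sifted colimits. By the description of the rational $2$-sphere, its composite with $\X\to\D'$ is $\Omega^2\colon\X\to\X$. This functor is also conservative and preserves limits and sifted colimits, and the claim follows.
\end{proof}

Thus $\X$ is monadic over its stabilization. Let us determine the form of the monad. A functor between stable presentable categories will be called \emph{analytic} if it is of the form
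\[
V\longmapsto\bigoplus_{n\geq1}\Lambda_n(V,\dots,V)_{h\Sigma_n},
\]
where each $\Lambda_n$ is a symmetric functor which preserves colimits in each variable. By an \emph{operad on} a stable presentable category we mean a monad whose underlying functor is analytic. By a \emph{differential graded operad} we mean a monoid $\mathcal O$ for the composition product of symmetric sequences in $\Mod_\Q$, with $\mathcal O(0)=0$.

\begin{proposition}\label{prop:analytic}
Let $\Cc$ and $\Cc'$ be rational stable presentable categories. Every reduced functor $G\colon\Cc\to\Cc'$ which preserves sifted colimits is analytic.
\end{proposition}
\begin{proof}
All functors $\Cc\to\Cc'$ in this proof are reduced and preserve sifted colimits. Such a functor $H$ has the endomorphism $t_H=H(2\cdot\id)$, which is natural in $H$ and makes it a $\Q[t]$-module. Say that $H$ has \emph{weight $j$} if $H[(t_H-2^j)^{-1}]=0$. Functors of weight $j$ are closed under colimits.

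\emph{Step 1: $G$ is a sum of functors of weights $j\geq1$.} Let $R$ be obtained from $\Q[t]$ by inverting $t-2^j$ for all $j\geq1$. We claim that $G\otimes_{\Q[t]}R=0$. Fix $V$ in $\Cc$. Then $G(V)=g(\Q[1])$, where $g\colon\Mod_\Q^{\geq0}\to\Cc'$ is given by $g(N)=G(N\otimes V[-1])$.

The category of functors $\Mod_\Q^{\geq0}\to\Cc'$ which preserve sifted colimits is equivalent to $\Fun(\Vect,\Cc')$ \cite[Proposition~5.5.8.15]{HTT}. It is therefore generated under colimits by the functors
\[
N\longmapsto C_*(\Map(W,N);\Q)\otimes Y,\qquad W\in\Vect,\quad Y\in\Cc'.
\]
Splitting off the value at $0$, we see that the reduced ones are generated by the same functors with reduced chains. The space $\Map(W,\Q[1])$ is a $K(W^*,1)$. Its reduced homology is $\bigwedge^jW^*$ in degree $j\geq1$, where $t$ acts by $2^j$. So its reduced chains vanish after tensoring with $R$. As $g\mapsto g(\Q[1])\otimes_{\Q[t]}R$ preserves colimits, the claim follows.

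Let $\Gamma_j$ be the fibre of $\Q[t]\to\Q[t][(t-2^j)^{-1}]$. By partial fractions, the fibre of $\Q[t]\to R$ is $\bigoplus_{j\geq1}\Gamma_j$. Hence
\[
G\simeq\bigoplus_{j\geq1}G_j,\qquad G_j=G\otimes_{\Q[t]}\Gamma_j.
\]
The split inclusion $G_j\to G$ intertwines both $t$ and $t_{G_j}$ with $t_G$. So these two endomorphisms of $G_j$ are homotopic, and $G_j$ has weight $j$.

\emph{Step 2: cross-effects.} Recall that the cross-effect $\cre_nH(V_1,\dots,V_n)$ is the natural summand of $H(V_1\oplus\dots\oplus V_n)$ obtained as the total fibre of the cube of projections. It is reduced and preserves sifted colimits in each variable. Doubling the variables separately makes it a $\Q[t_1,\dots,t_n]$-module, on which $t_H$ acts as $t_1\cdots t_n$. By Step~1 in each variable, it is the sum of its tensor products with the modules $\Gamma_{j_1}\otimes_\Q\dots\otimes_\Q\Gamma_{j_n}$, where all $j_i\geq1$. Such a module is supported at the point $(2^{j_1},\dots,2^{j_n})$. So $t_1\cdots t_n-2^j$ acts invertibly on $\cre_nH$ whenever $n>j$. If $H$ has weight $j$, it follows that $\cre_nH=0$ for $n>j$.

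Whenever $\cre_{n+1}H=0$, the functor $\cre_nH$ preserves finite sums in each variable, and hence all colimits in each variable. Each $t_i$ then acts on it by $2$, and $t_H$ acts by $2^n$. If $H\neq0$ has weight $j$ and $n$ is the largest integer with $\cre_nH\neq0$, this forces $n=j$. Thus a functor of weight $j$ whose $j$-th cross-effect vanishes is zero.

\emph{Step 3: conclusion.} By Step~2, the symmetric functor $\Lambda_j=\cre_jG_j$ preserves colimits in each variable. The codiagonal $V^{\oplus j}\to V$ induces a natural transformation
\[
\Lambda_j(V,\dots,V)_{h\Sigma_j}\longrightarrow G_j(V)
\]
between functors of weight $j$. The $j$-th cross-effect of its domain is
\[
\Bigl(\bigoplus_{\sigma\in\Sigma_j}\Lambda_j(V_{\sigma(1)},\dots,V_{\sigma(j)})\Bigr)_{h\Sigma_j}\simeq\Lambda_j(V_1,\dots,V_j).
\]
The induced map to $\cre_jG_j$ is the identity, because for $V=\bigoplus_iV_i$ the composite $\bigoplus_iV_i\to V^{\oplus j}\to V$ is the identity. So the cofibre has weight $j$ and vanishing $j$-th cross-effect. By Step~2 it is zero.
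\end{proof}

\begin{theorem}\label{thm:operads}
A category $\X$ is infinitesimal and rational if and only if it is the category of algebras over an operad on a rational stable presentable category. It is the category of algebras in $\Mod_\Q$ over a differential graded operad if and only if, in addition, its stabilization has a compact generator.
\end{theorem}
\begin{proof}
An analytic monad is reduced and preserves sifted colimits. So its algebras form a pointed presentable category whose forgetful functor creates limits and sifted colimits, and this category is infinitesimal and rational. Conversely, the functor $U$ of Proposition~\ref{prop:quillen} is monadic by the Barr--Beck--Lurie theorem \cite[Theorem~4.7.3.5]{HA}. Its monad is analytic by Proposition~\ref{prop:analytic}.

For the algebras over a differential graded operad, the forgetful functor induces a conservative functor $\D\to\Mod_\Q$ which preserves limits and colimits. Its left adjoint sends $\Q$ to a compact generator. Conversely, a compact generator gives such a functor $\D\to\Mod_\Q$. Composing it with $U$ exhibits $\X$ as the category of algebras over a monad on $\Mod_\Q$, which is again analytic by Proposition~\ref{prop:analytic}.

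The analytic endofunctors of $\Mod_\Q$ form the essential image of the monoidal functor which sends a symmetric sequence in positive arities to its Schur functor. It remains to show that this monoidal functor is fully faithful. On sequences concentrated in one fixed arity, this is Goodwillie's classification of homogeneous functors \cite[\S6.1.4]{HA}. Suppose that $H$ comes from arity $j$, and that $H'$ comes from a sequence which vanishes in arity $j$. Then $H$ has weight $j$, and $t_{H'}-2^j$ is invertible. By naturality, $t_H-2^j$ acts invertibly on the mapping spectrum $\hom(H,H')$. Hence
\[
\hom(H,H')\simeq\hom(H[(t_H-2^j)^{-1}],H')=0,
\]
which completes the proof.
\end{proof}

\section{Lie algebras}\label{lie}

For a stable presentably symmetric monoidal category $\V$, let $\Lie(\V)$ be the category of algebras in $\V$ over the spectral Lie operad (see \cite{BH,HeutsL}). When $\V$ is rational these are, after a shift of the underlying object, the algebras over the classical Lie operad, and we then use the classical grading.

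The definition of a Lie algebra does not involve the unit object, and we must allow it to be absent. By a \emph{tensor category} we mean the kernel $\D$ of a colimit-preserving symmetric monoidal functor $\V\to\V'$ between stable presentably symmetric monoidal categories. It inherits a symmetric tensor product which preserves colimits in each variable. Taking $\V'=0$ gives $\V$ itself. We call $\D$ rational, or $T(n)$-local, when the mapping spectra of $\V$ are so.

We write $\Lie(\D)$ for the kernel of $\Lie(\V)\to\Lie(\V')$, that is, for the Lie algebras whose underlying object is in $\D$. It is presentable and closed under colimits and finite limits in $\Lie(\V)$, so it is infinitesimal.

Blans and Heuts \cite[Introduction]{BH} prove that the cartesian product of $\Lie(\Sp)$ preserves weakly contractible colimits in each variable. We transfer this to all tensor categories. The rational case does not depend on their result.

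\begin{proposition}\label{prop:lieacc}
For every tensor category $\D$, the category $\Lie(\D)$ is \ACC.
\end{proposition}
\begin{proof}
It is enough to show that $\varphi_{A,B,C}$ is an equivalence in $\Lie(\V)$. Every algebra is a geometric realization of free ones, so we may assume that $A$, $B$ and $C$ are free. Let $k$ be $\Q$ if $\V$ is rational, and the sphere spectrum otherwise.

A colimit-preserving symmetric monoidal functor induces a functor on Lie algebras which preserves free algebras, colimits and finite products. So we may assume that $\V$ is the free $k$-linear presentably symmetric monoidal category on three objects $x$, $y$, $z$, and that $A$, $B$, $C$ are free on these. Then $\V$ consists of the families of $k$-modules $N(a,b,c)$ with actions of $\Sigma_a\times\Sigma_b\times\Sigma_c$. Let $N$ be the cofibre of the underlying morphism of $\varphi_{A,B,C}$.

Consider the functor $\V\to\Mod_k$ which sends $x$, $y$ and $z$ to $k^{\oplus m}[2]$. It sends $N$ to
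\[
\bigoplus_{a,b,c}\bigl(N(a,b,c)\otimes(k^{\oplus m}[2])^{\otimes(a+b+c)}\bigr)_{h(\Sigma_a\times\Sigma_b\times\Sigma_c)}.
\]
For $m\geq a,b,c$, the set $\{1,\dots,m\}^{a+b+c}$ contains a free orbit, so a shift of $N(a,b,c)$ is a retract of this sum. It therefore suffices to treat the free algebras on $k^{\oplus m}[2]$ in $\Lie(\Mod_k)$. For the sphere spectrum, this is covered by the result just quoted. For $k=\Q$ these algebras lie in $\Lie_\Q^{\geq1}$, which is closed under colimits and finite products. By Quillen's theorem, $\varphi$ corresponds to the same comparison map for simply connected rational spaces, and that map is an equivalence.
\end{proof}

\begin{proposition}\label{prop:liesheaves}
Let $\X$ be infinitesimal and \ACC, and let $\Y$ be a stable presentably symmetric monoidal category. Then $\D=\FunR(\X^\op,\Y)$ is a tensor category, and
\[
\Lie(\D)\simeq\FunR(\X^\op,\Lie(\Y)).
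\]
The reflection of a reduced presheaf of Lie algebras into this category is given by $L$ on underlying objects.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:day}, evaluation at $0$ is a colimit-preserving symmetric monoidal functor $\Sh(\Y)\to\Y$, and its kernel is $\D$. The symmetric monoidal localization $L$ induces a localization
\[
\Fun(\X_\kappa^\op,\Lie(\Y))\simeq\Lie(\Fun(\X_\kappa^\op,\Y))\longrightarrow\Lie(\Sh(\Y)),
\]
computed on underlying objects. Its local objects are the presheaves of Lie algebras whose underlying presheaf is in $\Sh(\Y)$. Since $\Lie(\Y)\to\Y$ creates limits, the reduced ones form $\FunR(\X^\op,\Lie(\Y))$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For a category $\X$ the following are equivalent:
\begin{enumerate}
\item $\X\simeq\Lie(\D)$ for a rational tensor category $\D$;
\item $\X$ is infinitesimal, rational and \LACC;
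\item $\X$ is infinitesimal, rational and action representable.
\end{enumerate}
In this case $\D$ can be taken to be the stabilization of $\X$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:actions}, (2) and (3) are equivalent. By the same theorem and Proposition~\ref{prop:lieacc}, they follow from (1).

Assume (2), and apply Proposition~\ref{prop:liesheaves} with $\Y=\Mod_\Q$. Together with Proposition~\ref{prop:quillen}(1), it gives a functor
\[
\Lie(\D)\simeq\FunR(\X^\op,\Lie_\Q)\xrightarrow{\ \tau_{\geq1}\ }\FunR(\X^\op,\Lie_\Q^{\geq1})\simeq\X.
\]
Its left adjoint regards a presheaf as taking values in $\Lie_\Q$ and then applies $L$. Both adjoints, together with the unit and the counit, are computed on underlying presheaves of complexes. There they form the adjoint equivalence of Proposition~\ref{prop:quillen}(2). So the unit and the counit are equivalences.
\end{proof}

The tensor product has a simple description. We have $L(h_A\otimes\Q)\simeq\Q\oplus\Sigma^\infty A$ and $h_A\times h_B\simeq h_{A\times B}$. Therefore
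\begin{equation}\label{eq:smash}
\Sigma^\infty A\otimes\Sigma^\infty B\simeq\Sigma^\infty(A\wedge B),
\end{equation}
where $A\wedge B$ is the cofibre of $A\vee B\to A\times B$.

We now turn to higher chromatic heights. Fix a prime $p$ and an integer $n\geq1$. Let $F$ be a finite simply connected pointed complex of type $n$ with $p$-torsion reduced homology, and let $v\colon\Sigma^dF\to F$ be a $v_n$-self-map. For an object $B$ of a pointed category with finite limits, write $B^F$ for the pointed cotensor. An infinitesimal category is \emph{$v_n$-periodic} if, for some such pair $(F,v)$, the functor $B\mapsto B^F$ is conservative and $v^*\colon B^F\to\Omega^dB^F$ is always an equivalence. The category $\Sp_{T(n)}$ of $T(n)$-local spectra has both properties for every such pair.

The part of Quillen's theorem is played by the following result of Bousfield and Heuts \cite{Bousfield}, \cite[\S\S2--3]{HeutsL}, see also \cite{EHMM}. Let $W$ be a sufficiently high suspension of the cofibre of $v$, and let $e$ be the lowest degree of its non-zero reduced homology. We take $e\geq\dim F$. Let $\mathcal N$ be the category of $e$-connected $p$-local pointed spaces $Z$ with $Z^W\simeq*$. Then there is a functor $\rho\colon\mathcal N\to\Lie(\Sp_{T(n)})$ which has a fully faithful left adjoint $\iota$, and whose underlying spectrum is given by the Bousfield--Kuhn functor. In particular, there is a natural equivalence of spectra
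\[
\rho(Z)^F\simeq\Phi_F(Z):=\colim_m\Sigma^{-md}\Sigma^\infty(Z^F),
\]
where the transition maps are induced by $v$. Recall also that $\Phi_F$ does not distinguish a pointed space $Z$ from its $e$-connected cover $Z\langle e\rangle$.

\begin{theorem}\label{thm:periodic}
A category $\X$ is equivalent to $\Lie(\D)$ for a $T(n)$-local tensor category $\D$ if and only if it is infinitesimal, $v_n$-periodic and \LACC. Here \LACC{} can be replaced by action representability.
\end{theorem}
\begin{proof}
The last sentence is Theorem~\ref{thm:actions}. The category $\Lie(\D)$ is \LACC{} by Proposition~\ref{prop:lieacc}. It is $v_n$-periodic because cotensors are computed on underlying objects, where both conditions can be tested on mapping spectra.

Conversely, let $\X$ have the stated properties, and put $\D=\FunR(\X^\op,\Sp_{T(n)})$. For a prime $\ell\neq p$, the degree $\ell$ map of $\Sigma F$ is an equivalence. As $(-)^F$ is conservative, the $\ell$-th power map of each $\Omega B$ is an equivalence too. Moreover $B^W\simeq0$. Hence the spaces $\Map(A,B)\langle e\rangle$ lie in $\mathcal N$, and Proposition~\ref{prop:liesheaves} gives a functor
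\[
\Psi\colon\X\longrightarrow\FunR(\X^\op,\Lie(\Sp_{T(n)}))\simeq\Lie(\D),\qquad \Psi(B)=\rho(\Map(-,B)\langle e\rangle).
\]
By periodicity, the zeroth space of $\Psi(B)^F\simeq\Phi_F(\Map(-,B))$ is $\Map(-,B^F)$. So $\Psi$ is conservative. Its left adjoint sends $\g$ to $LP$, where $P=\iota\g$ is regarded as a reduced presheaf of $e$-connected spaces. It remains to show that the unit is an equivalence. After applying the conservative functor $(-)^F$, the unit becomes the map
\begin{equation}\label{eq:unit}
\Phi_F(P)\longrightarrow\Phi_F(LP)
\end{equation}
between two objects of $\FunR(\X^\op,\Sp)$.

We claim that $L$ preserves the fibre $K$ of a morphism $P'\to P''$ of reduced presheaves whenever $P''$ has connected values. Such a morphism is the realization of a simplicial map which in degree $m$ is the projection $(\Omega P'')^m\times K\to(\Omega P'')^m$, and whose fibre is constant with value $K$. By Proposition~\ref{prop:day}, applying $L$ gives a simplicial map in $\X$ with constant fibre $LK$. Since $L$ preserves realizations and realizations in $\X$ preserve fibres, the claim follows.

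As $P$ has $e$-connected values and $e\geq\dim F$, the claim gives $L(\Omega^mP)\simeq\Omega^mLP$ for $m\leq\dim F$. By induction on the cells of $F$, it then gives $L(P^F)\simeq(LP)^F$. Now let $Y$ be an object of $\FunR(\X^\op,\Sp)$. The zeroth space of every shift of $Y$ lies in $\X$. So $\hom(-,Y)$ inverts the map $\Sigma^\infty(P^F)\to\Sigma^\infty((LP)^F)$ of presheaves of spectra. Passing to the colimit, it inverts \eqref{eq:unit}. By the Yoneda lemma, \eqref{eq:unit} is an equivalence.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $R$ be a commutative $\Q$-algebra. The derived categories of $R$-modules, of graded $R$-modules and of super $R$-modules are rational tensor categories. They give the homotopical counterparts of the first examples in \cite{GMG}.

A unit object cannot be required in Theorem~\ref{thm:main}. A rational stable presentable category is \LACC, because its kernel functors are equivalences. All its smash products vanish, so by \eqref{eq:smash} its tensor product is zero. These categories play the role of the abelian varieties of algebras in \cite{GMV}.
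\end{example}

\begin{example}
Let $k$ be any field, and let $\X$ be the category of formal moduli problems on augmented Artinian simplicial commutative $k$-algebras. Brantner and Mathew \cite{BM} identify $\X$ with the category of partition Lie algebras, which are the algebras over a reduced monad on $\Mod_k$ preserving sifted colimits. So $\X$ is infinitesimal.

If $A$, $B$ and $C$ are corepresented by Artinian algebras $R$, $S$ and $T$, then $\varphi_{A,B,C}$ is corepresented by the equivalence
\[
R\otimes_k(S\times_kT)\longrightarrow(R\otimes_kS)\times_R(R\otimes_kT).
\]
The corepresentable objects generate $\X$ under colimits and are closed under finite coproducts, so they generate it under sifted colimits. Hence $\varphi$ is always an equivalence. By Theorem~\ref{thm:actions}, partition Lie algebras form a \LACC{} and action representable category in every characteristic.
\end{example}

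\begin{example}
Let $\X$ be the category of pointed $\infty$-connective objects of an arbitrary $\infty$-topos. As the kernel of hypercompletion on pointed objects, it is presentable and closed under colimits and finite limits. In an $\infty$-topos, pullbacks over pointed connected objects commute with sifted colimits \cite[Lemma~5.5.6.17]{HA}, so $\X$ is infinitesimal. It is \ACC{} because the topos is cartesian closed, and so it is action representable.

The rational objects form an accessible localization $\X_\Q$ of $\X$. It is closed under sifted colimits, and hence infinitesimal. It is also closed under extensions, by Proposition~\ref{prop:slice}. Let us check that $[K]$ is rational whenever $K$ is. Consider the spaces whose homotopy groups in degrees at least $2$ are rational at every base point. They are the local objects for the self-maps of $S^2$ of positive degree, so they are closed under limits. As in the proof of Proposition~\ref{prop:desuspend}, each $\Map(A,K)$ is a limit of base point components of mapping spaces into $K$, and is therefore such a space. The same then holds for the fibre $\Map(B,\Omega[K])$ of \eqref{eq:centre}. So $\Omega[K]$ is rational, and hence so is $[K]$.

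Thus $\X_\Q$ is action representable. By Theorem~\ref{thm:main}, the rational pointed $\infty$-connective objects of any $\infty$-topos are the Lie algebras in a rational tensor category. This gives Lie models for objects all of whose homotopy sheaves vanish.
\end{example}

\end{document}
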